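# The Fermi golden rule of every order for trapped solitons, from one local conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhou Gang's theorem on the relaxation of trapped solitons of the nonlinear Schrödinger equation, including the decay rates and the effective equations. We prove its golden rule formula for every order $N$ and every smooth nonlinearity. The formula is a single Taylor coefficient of the local energy conservation law of an approximate solution. The decay estimates use no normal form transformation and only one estimate for the linearized flow.

## 1. Statement and background

### Setting

Consider
$$i\psi_t=H\psi-\mathcal N(\psi),\qquad H=-\Delta+V,\qquad \mathcal N(u)=f(|u|^2)u,\qquad x\in\mathbb R^d,\ d\ne2 .$$
Here $f$ is real and smooth, with $f(0)=0$. Call a function *localized* if it is smooth and it and each of its derivatives decay exponentially. For families depending on a parameter $\lambda$ near $\lambda_0$, this includes $\lambda$-derivatives, uniformly in $\lambda$. The potential $V$ is real, localized and radial (even if $d=1$). If $d\ge3$, all functions are invariant under permutations of the coordinates.

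Let $\phi=\phi^\lambda>0$ be a localized family of radial solutions of $(H+\lambda)\phi=\mathcal N(\phi)$, with $\partial_\lambda\|\phi\|_2^2>0$.

Identify $\mathbb C$ with $\mathbb R^2$. Multiplication by $-i$ becomes $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and we put $\sigma_1=J^{-1}=-J$. We then complexify $\mathbb R^2$, write $a\cdot b$ for the bilinear dot product, and put $\langle a,b\rangle=\int a\cdot\bar b$. The symbols $e^{i\theta}$ and $e^{it\Delta}$ keep their original meaning on $\mathbb R^2$-valued functions. The linearized operator is
$$L=J(H+\lambda-\mathcal N'(\phi))=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix}=J(-\Delta+\lambda)+W .$$
The matrix $W$ is localized, and $\sigma_1W$ is real symmetric. At $\lambda=\lambda_0$ we assume the following.

* **(S1)** The generalized eigenvectors of $L$ in $L^2$ span a space of dimension four. It is spanned by $J\phi$ and $\partial_\lambda\phi$, which belong to the eigenvalue $0$, and by $e=\frac12(\xi,-i\eta)$ and $\bar e$. Here $\xi,\eta$ are real, $Le=-i\epsilon e$ and $\epsilon>0$.
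* **(S2)** There is no threshold resonance: no $u\notin L^2$ with $|u|\lesssim\langle x\rangle^{-(d-2)_+}$ solves $Lu=\pm i\lambda u$.
* **(S3)** $N\epsilon<\lambda<(N+1)\epsilon$ for an integer $N\ge1$.

Let $P_d$ be the Riesz projection onto the space in (S1), and $P_c=1-P_d$. The objects $\epsilon,\xi,\eta,P_d$ continue smoothly in $\lambda$. The functions $\xi,\eta$ are localized, and $P_d$ is given by pairings with localized functions. Also $\epsilon\langle\xi,\eta\rangle=\langle L_+\xi,\xi\rangle=\langle L_-\eta,\eta\rangle>0$, since $L_-\ge0$ has kernel $\mathbb R\phi$.

Let $k=0$ if $d=1$. Otherwise let $k$ be the least even integer greater than $d/2$. Fix $\nu$ large, and put $\langle t\rangle=1+t$, $\mu=1+\frac1{2N}$,
$$\|u\|_-=\|\langle x\rangle^{-\nu}u\|_{H^k},\qquad \|u\|_+=\begin{cases}\|\langle x\rangle u\|_1+\|u\|_2,&d=1,\\ \|\langle x\rangle^{\nu}u\|_{H^k},&d\ge3.\end{cases}$$

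Apart from textbook facts, we import one result, the standard linear local decay estimate. Under (S1) and (S2), at $\lambda=\lambda_0$,
$$\|e^{tL}P_cu\|_-\lesssim\langle t\rangle^{-3/2}\|u\|_+,\qquad t\ge0. \tag{LD}$$
For $d=1$ this follows from the bound $\|\langle x\rangle^{-1}e^{tL}P_cu\|_\infty\lesssim t^{-3/2}\|\langle x\rangle u\|_1$ of [KS]. For $d\ge3$, the version without derivatives is the usual weighted $L^2$ estimate; see [C1, RSS], and [GS] for the present symmetric setting. Derivatives are added by commuting with $L^j$, $j\le k/2$, and using ellipticity. The earlier proof relies on such linear estimates too.

### The theorem

Call a $\mathbb C^2$-valued function *admissible* if its first component is real and its second is purely imaginary.

**Theorem.** Assume (S1)–(S3).

**(a) Profile.** For $\lambda$ near $\lambda_0$ there are polynomials
$$U=\phi+ze+\bar z\bar e+\sum_{2\le m+n\le2N+1}U_{mn}z^m\bar z^n,\qquad Z=-i\epsilon z+\sum_{j=1}^NZ_j\,z|z|^{2j},$$
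smooth in $\lambda$ and with $U_{nm}=\overline{U_{mn}}$, such that for each $x$
$$DU=J\big((H+\lambda)U-\mathcal N(U)\big)+O(|z|^{2N+2}),\qquad D:=Z\partial_z+\bar Z\partial_{\bar z}. \tag{1}$$
All $U_{mn}$ are polynomially bounded. They are localized if $|m-n|\le N$, and admissible if $m,n\le N$. Moreover $\operatorname{Re}Z_j=0$ for $j<N$.

**(b) Golden rule.** Let $G_{mn}$ be the coefficient of $z^m\bar z^n$ in $-J\big(\mathcal N(U)-\mathcal N(\phi)-\mathcal N'(\phi)(U-\phi)\big)$. Put $G=G_{N+1,0}$ and $\omega=(N+1)\epsilon$. Then $U_{N+1,0}=-(L+i\omega-0)^{-1}G$, and
$$\operatorname{Re}Z_N=\frac{2(N+1)}{\langle\xi,\eta\rangle}\operatorname{Im}\big\langle\sigma_1(L+i\omega-0)^{-1}G,\,G\big\rangle\le0. \tag{2}$$

**(c) Relaxation.** Suppose that $\operatorname{Re}Z_N(\lambda_0)\neq0$. If $d=1$, suppose also that $f(s)=O(s^{2N+2})$ as $s\to0$. Let $\psi(0)=e^{i\gamma_0}(\phi^{\lambda_0}+u_0)$, where
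$$\|u_0\|_{H^{k+1}}+\|\langle x\rangle^{(k+1)\nu}u_0\|_2\le\delta$$
and $\delta>0$ is small enough. Then $\psi$ exists for all $t\ge0$, and there are $C^1$ functions $\lambda,\gamma,z$ of $t$ such that
$$\psi=e^{i\theta}\big(U(\lambda,z)+w\big),\qquad\theta=\int_0^t\lambda\,ds+\gamma,\qquad P_d(\lambda)w=0, \tag{3}$$
$$|z(t)|\lesssim(\delta^{-2N}+t)^{-\frac1{2N}},\qquad\|w(t)\|_-\lesssim\delta\langle t\rangle^{-\frac{2N+1}{2N}}, \tag{4}$$
$$\mathfrak m:=|\dot\lambda|+|\dot\gamma|+|\dot z-Z|\lesssim|z|^{2N+2}+|z|\,\|\langle x\rangle^{-\nu}w\|_2+\|\langle x\rangle^{-\nu}w\|_2^2. \tag{5}$$
In particular, $|\lambda(t)-\lambda_\infty|\lesssim\langle t\rangle^{-1/N}$ for some $\lambda_\infty$ near $\lambda_0$.

### How this gives Gang's theorem

To obtain [G, Theorem 5.1], write
$$U_{mn}=\big(P^{(1)}_{mn}\partial_\lambda\phi+P^{(3)}_{mn}\xi,\ P^{(2)}_{mn}\phi+P^{(4)}_{mn}\eta\big)+R_{mn},\qquad R_{mn}=P_cU_{mn}.$$
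Gang's initial data satisfy our hypothesis with $\delta\lesssim|z^{(0)}|$, and (3) is his decomposition. His remainders are $R_N=w+O(|z|^{N+1})$ and $R_{2N}=w+O(|z|^{2N+1})$ in the norm $\|\cdot\|_-$. So (4) and (5) give his decay estimates, his bound on "Remainder", and his statements (A)–(C). Here $Z_{j+1,j}=Z_j$, and all his other coefficients $Z_{m,n},\Lambda_{m,n},\Gamma_{m,n}$ vanish. Admissibility gives (D).

Our $G$ is the source term he calls $N_{N+1,0}$. The part $P_dG$ contributes a real number to the pairing in (2). Hence (2) is his formula with $F=(2(N+1)/\langle\xi,\eta\rangle)^{1/2}P_c\bar G$, when the scalar product is taken antilinear in its first slot.

The printed statement in [G] needs some interpretation. We read it as follows.

* Its proof uses the condition (FGR), that is $\operatorname{Re}Z_N<0$, and the strict inequality $N\epsilon<\lambda$. We assume both.
* Conditions (VB) and (fC) are named in [G] but stated only in [GS]. We understand the exponential decay of $V$ to include derivatives. As in [GS], the parameters are differentiable in $t$.
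* For $d\ge3$ we do not need (fC). For $d=1$ it is printed as $f^{(j)}(0)=0$ for $2\le j\le3N+1$. We read it as a flatness condition that includes $f'(0)=0$, and it then implies ours. Part (c) makes no claim about a long-range cubic term in one dimension.

### Earlier work and what is new

The nonlinear golden rule is due to Sigal [S]. For $N=1$, see [BP, SW, TY, BS]. Gang and Sigal [GS] proved the decay rates for all $N$, assuming the sign of the damping coefficient, and conjectured (2). Gang [G] verified (2) for $N=2,3$ by term-by-term computations, written out for $f(s)=s$.

The sign at all orders was obtained through Hamiltonian normal forms, by Bambusi and Cuccagna [BC] for Klein–Gordon equations and by Cuccagna [C2] for NLS. Lei, Liu and Yang [LLY] obtained decay rates at higher orders for Klein–Gordon equations.

The simplest approach I know is that of Cuccagna and Maeda [CM], who replace normal forms by a localized "refined profile". Their theorem concerns $V=0$ and $d=3$. It allows several modes and $H^1$ data, but it gives no decay rates. Their profile stops at the first resonant monomials, so the damping must still be extracted from the evolution of the true solution.

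Thus the sign in (2) is not new in itself. The contribution here is a complete proof of Gang's theorem with three simplifications.

1. The radiation is part of the profile, and $\lambda$ and the phase play no role in its construction. The golden rule becomes a time-independent identity with a few-line proof (Section 4).
2. Nondecaying tails are propagated by the free Schrödinger group. No estimate for $e^{tL}(L+i\omega-0)^{-j}$ is needed.
3. A rotation removes the time-dependent frequency, so (LD) at the single value $\lambda_0$ suffices. We use no wave operators, Strichartz estimates or orbital stability theorem.

The recursion in Section 3 is modelled on [GS, G, CM]; the use of $L_+^{-1}$ on the diagonal appears in [CM]. Formal expansions with outgoing tails also appear in [BDKK]. Equating energy loss with radiated flux is a familiar physical argument [MM]. The rotation in Section 5 adapts an idea of Beceanu [Be].

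## 2. Outgoing functions

For $E>0$ put $\mathsf R_E^j=(-\Delta-E-i0)^{-j}$.

**Lemma 1.** If $g$ is a Schwartz function, then $\mathsf R_E^jg=g^\flat+g^\sharp$, where $g^\flat$ is Schwartz and
$$|\partial_x^ae^{it\Delta}g^\sharp(x)|\lesssim_a\langle x\rangle^{j+2}\langle t\rangle^{-2},\qquad t\ge0.$$
The bounds are uniform for $E$ in compact sets and $g$ in bounded sets.

*Proof.* Split $g=g_0+g_1$ with a smooth radial Fourier cutoff, so that $\hat g_0$ is supported in $|p|^2\le E/2$ and $\hat g_1$ vanishes near $0$. Then $g^\flat=\mathsf R_E^jg_0$ is Schwartz. Integrating by parts $j+2$ times in $p$ gives $|\partial_x^ae^{it\Delta}g_1|\lesssim\langle x\rangle^{j+2}\langle t\rangle^{-j-2}$. Insert this in
$$e^{it\Delta}\mathsf R_E^jg_1=\frac{i^j}{(j-1)!}\int_0^\infty s^{j-1}e^{isE}e^{i(t+s)\Delta}g_1\,ds.\qquad\square$$

Let $v=(1,-i)$, so that $Jv=-iv$. Given a smooth function $\omega(\lambda)>\lambda$, put $E=\omega-\lambda$. Call a function *$\omega$-outgoing* if it is a localized function plus a finite sum $\sum_j(\mathsf R^j_Eg_j)v$ with localized scalars $g_j$.

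Such functions and their derivatives are polynomially bounded. The class is preserved by $J$. It is also preserved by $\partial_\lambda$, because $\partial_E\mathsf R_E^j=j\mathsf R_E^{j+1}$.

**Lemma 2.** Let $\lambda$ be near $\lambda_0$. If $G$ is localized, then $Y=(L+i\omega-0)^{-1}G$ exists, is $\omega$-outgoing, and satisfies $\operatorname{Im}\langle\sigma_1Y,G\rangle\le0$. If $G$ is $\omega$-outgoing, then $(L+i\omega)Y=G$ has an $\omega$-outgoing solution.

*Proof.* This is the usual limiting absorption argument. The free resolvent $T=(J(-\Delta+\lambda)+i\omega-0)^{-1}$ acts on $g=g_+v+g_-\bar v$ by
$$Tg=i(\mathsf R_Eg_+)\,v-i\big((-\Delta+\lambda+\omega)^{-1}g_-\big)\bar v .$$
We seek $Y=Tg$ with $g+WTg=G$. On $\langle x\rangle^{-s}L^2$ with $s$ large, $WT$ is compact, and any solution $g$ is localized. Since $\sigma_1W$ is real symmetric, $\langle\sigma_1Y,WY\rangle$ is real. Therefore
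$$\operatorname{Im}\langle\sigma_1Y,G\rangle=\operatorname{Im}\langle\sigma_1Tg,g\rangle=-2\operatorname{Im}\langle\mathsf R_Eg_+,g_+\rangle=-c_E\int_{|p|^2=E}|\hat g_+|^2\,dS,$$
with $c_E>0$. This gives the sign.

If $G=0$, then $\hat g_+$ vanishes on the sphere, so $Y\in H^2$. At $\lambda_0$, (S1) then gives $Y=0$ and $g=0$. Hence $1+WT$ is invertible at $\lambda_0$, and therefore nearby, with smooth dependence on $\lambda$.

Finally, let $G=G_0+\sum(\mathsf R_E^jg_j)v$ with $G_0$ localized. Put $Y_1=i\sum(\mathsf R_E^{j+1}g_j)v$. Then $G-(L+i\omega)Y_1=G_0-WY_1$ is localized, and the first part applies. $\square$

## 3. The profile: proof of (a)

Equation (1) holds in degrees $0$ and $1$. Its coefficient of $z^m\bar z^n$, for $m+n\ge2$, is
$$\big(L+i(m-n)\epsilon\big)U_{mn}=-G_{mn}+\sum_{j=1}^{\min(m,n)}\big[(m-j)Z_j+(n-j)\bar Z_j\big]U_{m-j,n-j}. \tag{6}$$
We solve (6) for $m\ge n$ by induction on $m+n\le2N+1$, and set $U_{nm}=\overline{U_{mn}}$. Two observations are needed.

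First, $G_{mn}$ is localized. Each of its terms is a product of at least two earlier coefficients, of total degree at most $2N+1$. One factor therefore has degree at most $N$ and is localized. The others are polynomially bounded.

Second, admissible functions are the fixed points of $\mathcal Cu=S\bar u$, where $S=\operatorname{diag}(1,-1)$. Both $iJ$ and $iL$ commute with $\mathcal C$, and $\mathcal N(Su)=S\mathcal N(u)$. Also $G_{mn}$ involves only $U_{m'n'}$ with $m'\le m$ and $n'\le n$. By induction, $iG_{mn}$ is admissible when $m,n\le N$.

There are four cases.

* **$m=n$.** Here $m\le N$. The sum in (6) vanishes, because $\operatorname{Re}Z_j=0$ for $j<m$. Since $G_{mm}$ is real and $iG_{mm}$ is admissible, $G_{mm}=(0,g)$ with $g$ real. By (S1), $L_+$ is invertible. Take $U_{mm}=(L_+^{-1}g,0)$.
* **$m=n+1$.** The term $j=n$ in (6) is $Z_ne$. Choose $Z_n$ so that the right side has zero spectral component along $e$, and invert $L+i\epsilon$ on the spectral complement. If $m\le N$, multiply (6) by $i$ and use $\mathcal Ce=e$. This shows that $iZ_n$ is real and $U_{mn}$ is admissible.
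* **$2\le m-n\le N$.** By (S1) and (S3), $L+i(m-n)\epsilon$ is invertible. Multiplying (6) by $i$ again gives admissibility when $m\le N$.
* **$m-n>N$.** The right side of (6) is $(m-n)\epsilon$-outgoing. Apply Lemma 2. In particular, $U_{N+1,0}=-(L+i(N+1)\epsilon-0)^{-1}G$.

In the first three cases the right side of (6) is localized. So is $U_{mn}$, because the free resolvent has an exponentially decaying kernel when $|m-n|\epsilon<\lambda$. $\square$

## 4. The golden rule: proof of (b)

Write $[a]_{mn}$ for the Taylor coefficient of $z^m\bar z^n$ in $a$, and $[a]_*=[a]_{N+1,N+1}$. Consider the energy density
$$\mathcal E=\tfrac12\Big(|\nabla U|^2+(V+\lambda)|U|^2-\int_0^{|U|^2}f(s)\,ds\Big).$$
By the chain rule,
$$D\mathcal E-\operatorname{div}(\nabla U\cdot DU)=\big((H+\lambda)U-\mathcal N(U)\big)\cdot DU .$$
By (1), the right side is $\big(\sigma_1DU+O(|z|^{2N+2})\big)\cdot DU$. This is $O(|z|^{2N+3})$, because $\sigma_1$ is antisymmetric and $DU=O(|z|)$. Hence, pointwise in $x$,
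$$[D\mathcal E]_*=\operatorname{div}\,[\nabla U\cdot DU]_*. \tag{7}$$

**The left side.** Since $\operatorname{Re}Z_j=0$ for $j<N$,
$$[D\mathcal E]_*=\sum_{j=1}^N2(N+1-j)\operatorname{Re}Z_j\,[\mathcal E]_{N+1-j,N+1-j}=2\operatorname{Re}Z_N\,[\mathcal E]_{11}.$$
As $\phi$ is a critical point of the integrated density, $U_{11}$ does not contribute to $\int[\mathcal E]_{11}$. Thus
$$\int[\mathcal E]_{11}=\tfrac14\big(\langle L_+\xi,\xi\rangle+\langle L_-\eta,\eta\rangle\big)=\tfrac12\epsilon\langle\xi,\eta\rangle.$$

**The right side.** We have $[\nabla U\cdot DU]_*=\sum_{m,n\le N+1}\nabla U_{mn}\cdot[DU]_{N+1-m,N+1-n}$. Every term is localized except those with $(m,n)=(N+1,0)$ or $(0,N+1)$. Put $Y=U_{N+1,0}$. Since $[DU]_{N+1,0}=-i\omega Y$, these two terms add up to $-2\omega\operatorname{Im}(\nabla Y\cdot\bar Y)$.

The equation $(L+i\omega)Y=-G$ reads
$$\Delta Y=(\lambda+\sigma_1W+i\omega\sigma_1)Y+\sigma_1G,$$
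and the matrix in parentheses is Hermitian. So $\operatorname{div}\operatorname{Im}(\nabla Y\cdot\bar Y)=\operatorname{Im}(\sigma_1G\cdot\bar Y)$.

Integrate (7) over $\mathbb R^d$. Divergences of localized terms drop out, leaving
$$\epsilon\langle\xi,\eta\rangle\operatorname{Re}Z_N=-2\omega\operatorname{Im}\langle\sigma_1G,Y\rangle=-2\omega\operatorname{Im}\langle\sigma_1Y,G\rangle .$$
Since $Y=-(L+i\omega-0)^{-1}G$ and $\omega=(N+1)\epsilon$, this is the identity in (2). Lemma 2 gives the sign. $\square$

**Remark.** The same value of $\operatorname{Re}Z_N$ results from any normalization allowed by Gang's (A)–(C), so his condition (FGR) is ours. Indeed, modulo multiples of $z^{N+2}$ and $\bar z^{N+2}$, such a normalization only adds a term $\Gamma(|z|^2)JU$ to (1), with $\Gamma(0)=0$. This leaves $G$ unchanged. It adds $\frac12[\Gamma D|U|^2]_*$ to (7), which vanishes because $[Da]_{jj}=0$ for all $a$ and all $j\le N$.

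## 5. A linear estimate

Let $L_0,W_0$ denote $L,W$ at $\lambda_0$. From now on $\alpha>0$ is small, and implicit constants are independent of $\alpha$, $\delta$ and the final time $t_1$.

**Lemma 3.** Let $w$ be $\mathbb R^2$-valued and continuous on $[0,t_1]$ in the norm $\|\cdot\|_-$. Suppose that
$$\dot w=J(-\Delta+\dot\theta)w+W_0w+g^\flat+g^\sharp,\qquad w(0)=w^\flat+w^\sharp,\qquad P_d(\lambda(t))w=0,$$
where $|\dot\theta-\lambda_0|+|\lambda-\lambda_0|\lesssim\alpha$. Suppose also that $\|w^\flat\|_+\le A$ and
$$\|g^\flat(t)\|_++\|e^{it\Delta}w^\sharp\|_-+\int_0^t\|e^{i(t-s)\Delta}g^\sharp(s)\|_-\,ds\le A\langle t\rangle^{-\mu}.$$
If $\alpha$ is small enough, then $\|w(t)\|_-\lesssim A\langle t\rangle^{-\mu}$.

*Proof.* Let $q$ solve $\dot q=J(-\Delta+\dot\theta)q+g^\sharp$ with $q(0)=w^\sharp$. The propagator of this equation is $e^{i(t-s)\Delta}$ times a phase, so $\|q(t)\|_-\le A\langle t\rangle^{-\mu}$. The difference $y=w-q$ solves the free equation with datum $w^\flat$ and source $W_0w+g^\flat$, both in $H^k$. Hence $y\in C([0,t_1],H^k)$. With $a=\dot\theta-\lambda_0$,
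$$\dot y=(L_0+aJ)y+W_0q+g^\flat .$$

Fix $t$. Put $\vartheta(s)=\int_s^ta$ and $\tilde y(s)=e^{\vartheta(s)J}y(s)$, so that $\tilde y(t)=y(t)$. Since $e^{\vartheta J}=\cos\vartheta+J\sin\vartheta$,
$$\partial_s\tilde y=L_0\tilde y+\sin\vartheta\,[J,W_0]\,y+e^{\vartheta J}(W_0q+g^\flat).$$
The matrix $[J,W_0]$ is localized, and $|\sin\vartheta|\lesssim\min(1,\alpha(t-s))$. Moreover $\|w\|_-\lesssim\|P_c(\lambda_0)w\|_-$, because $P_d(\lambda_0)w=(P_d(\lambda_0)-P_d(\lambda))w$. Duhamel's formula and (LD) therefore give
$$\|w(t)\|_-\lesssim A\langle t\rangle^{-\mu}+\int_0^t\mathcal K(t-s)\|w(s)\|_-\,ds,\qquad\mathcal K(t)=\min(1,\alpha t)\langle t\rangle^{-3/2}.$$

We have $\int_0^\infty\mathcal K\lesssim\sqrt\alpha$. Integrating the inequality in $t$ first yields $\int_0^{t_1}\|w\|_-\lesssim A$. The part $s<t/2$ of the convolution is then $O(A\langle t\rangle^{-3/2})$. The part $s>t/2$ is $O\big(\sqrt\alpha\,\langle t\rangle^{-\mu}\sup_s\langle s\rangle^\mu\|w(s)\|_-\big)$ and can be absorbed. Since $\mu\le3/2$, the lemma follows. $\square$

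## 6. Relaxation: proof of (c)

The equation is locally well posed in $H^{k+1}$, and the solution continues as long as it stays bounded in $L^\infty$.

At $z=0$ and $\theta=0$, the derivatives of $e^{i\theta}U$ in its four real parameters form a basis of the range of $P_d$. The implicit function theorem therefore gives the decomposition (3), with $C^1$ parameters, as long as $\psi$ stays near the orbit of $\phi^{\lambda_0}$.

Write $U=\Phi+B$, where $\Phi$ contains the terms of degree at most $N$, and put
$$r=B+w=e^{-i\theta}\psi-\Phi.$$
Then $\Phi$ is localized, $r\in H^{k+1}$, and $\|B\|_-\lesssim|z|^{N+1}$. The hypothesis on $u_0$ and interpolation give
$$|z(0)|+|\lambda(0)-\lambda_0|+\|r(0)\|_{H^{k+1}}+\|r(0)\|_+\le C_0\delta .$$

### Step 1. The bootstrap assumption

For $d=1$ put $\|u\|_\circ=\|u\|_\infty$ and $\varkappa=0$.

For $d\ge3$, let $|u|_p$ be the $\ell^p(\mathbb Z^d)$ norm of the sequence $\|u\|_{H^k(j+[0,1]^d)}$. Put $\|u\|_\circ=|u|_6$ and $\varkappa=\frac12$. Then $|u|_2\simeq\|u\|_{H^k}$, $\|u\|_-\lesssim|u|_\infty$, and
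$$|e^{it\Delta}u|_p\lesssim\langle t\rangle^{-3(1/2-1/p)}|u|_{p'},\qquad2\le p\le\infty. \tag{8}$$
For $t\ge1$ this is the free $L^{p'}\to L^p$ estimate combined with Hölder's inequality on each cube. For $t\le1$ it follows from $\ell^{p'}\subset\ell^2\subset\ell^p$.

In both cases $\|u\|_\circ$ controls $\|u\|_\infty$, $\|u\|_-$, and the norm of multiplication by $u$ on weighted $H^k$ spaces.

Put
$$\rho(t)=(\delta^{-2N}+t)^{-\frac1{2N}},\qquad\beta=\frac{1+\mu}{4N+3}=\frac1{2N}\cdot\frac{4N+1}{4N+3}.$$
Note that $\delta\langle t\rangle^{-1/(2N)}\le\rho\le\min(\delta,\langle t\rangle^{-1/(2N)})$. By (b), there is $c_0>0$ with $\operatorname{Re}Z_N\le-c_0$ near $\lambda_0$. Set $K=1+\max\big(C_0,(2Nc_0)^{-1/(2N)}\big)$. We choose $\alpha$ small, and then $\delta$ small depending on $\alpha$.

Assume that on $[0,t_1]$
$$|z|\le K\rho,\qquad|\lambda-\lambda_0|+\|r\|_{H^k}+\langle t\rangle^{\varkappa+\beta}\|r\|_\circ\le\alpha. \tag{9}$$
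Both inequalities are strict at $t=0$. We show that they remain strict. Put
$$M=\sup_{[0,t_1]}\big(\langle t\rangle^\mu\|w\|_-+\|r\|_{H^k}\big).$$

### Step 2. The equations

Define
$$\mathcal M=\dot\gamma J-\dot\lambda\partial_\lambda-(\dot z-Z)\partial_z-\overline{(\dot z-Z)}\,\partial_{\bar z},$$
$$\mathcal R=J\big((H+\lambda)U-\mathcal N(\Phi)-\mathcal N'(\Phi)B\big)-DU,$$
$$Q=\mathcal N(\Phi+r)-\mathcal N(\Phi)-\mathcal N'(\Phi)r-\mathcal N(r).$$
Substituting (3) in the Schrödinger equation gives
$$\dot w=J\big(H+\dot\theta-\mathcal N'(\Phi)\big)w-J\mathcal N(r)-JQ+\mathcal R+\mathcal MU. \tag{10}$$

Terms quadratic in $B$ have degree at least $2N+2$. So by (1), $\mathcal R$ has no Taylor terms of degree below $2N+2$. It is therefore the sum of a localized Taylor remainder of size $O(|z|^{2N+2})$ and the terms of degree at least $2N+2$ in the polynomial $-DU$.

Since $\mathcal N(0)=\mathcal N'(0)=0$,
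$$Q=\int_0^1\!\!\int_0^1(1-s)\,\mathcal N'''(s'\Phi+sr)[\Phi,r,r]\,ds\,ds'.$$
Using $r\otimes r=B\otimes B+B\otimes w+w\otimes r$ and (9), we get
$$\|\langle x\rangle^\nu Q\|_{H^k}\lesssim|z|^{2N+2}+\alpha\|w\|_-. \tag{11}$$

Apply $P_d(\lambda)$ to (10). We have $P_dLw=0$ and $P_d\dot w=-\dot\lambda(\partial_\lambda P_d)w$. Also $|\mathcal N(r)|+|Q|\lesssim|B|^2+|w|^2$ pointwise, and
$$P_d\mathcal MU=\dot\gamma J\phi-\dot\lambda\partial_\lambda\phi-(\dot z-Z)e-\overline{(\dot z-Z)}\,\bar e+O(|z|\mathfrak m).$$
The four vectors here are independent. Absorbing the terms $O((|z|+\|w\|_-)\mathfrak m)$ proves (5). In particular $\mathfrak m\lesssim\alpha$, and
$$|z|^{2N+2}+\mathfrak m\lesssim(\delta+\alpha M)\langle t\rangle^{-\mu}. \tag{12}$$

In the same way,
$$\dot r=J(-\Delta+\dot\theta)r-J\mathcal N(r)+h, \tag{13}$$
where
$$h=J\big(Vr-\mathcal N'(\Phi)r-Q\big)+\mathcal M\Phi+\big[J((H+\lambda)\Phi-\mathcal N(\Phi))-D\Phi\big].$$
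The square bracket is localized, and it is $O(|z|^{N+1})$ by (1). Hence
$$\|r\|_-+\|\langle x\rangle^\nu h\|_{H^k}\lesssim\rho^{N+1}+\|w\|_-. \tag{14}$$

### Step 3. The term $\mathcal N(r)$

*Let $d=1$.* By (9), $\psi$ is bounded. Conservation of mass and energy then bounds $\|\psi_x\|_2$. The identity $\frac d{dt}\|x\psi\|_2^2=4\operatorname{Im}\int x\bar\psi\psi_x$ gives $\|\langle x\rangle r\|_2\lesssim\langle t\rangle$. Since $|\mathcal N(r)|\lesssim|r|^{4N+5}$, the choice of $\beta$ yields
$$\|\mathcal N(r)\|_+\lesssim\langle t\rangle\,\|r\|_2\,\|r\|_\infty^{4N+3}\lesssim\alpha M\langle t\rangle^{-\mu}. \tag{15}$$

*Let $d\ge3$.* On a unit cube $H^k$ is an algebra, so $\|\mathcal N(r)\|_{H^k}\lesssim\|r\|_{H^k}^3$ on each cube. Let $1\le b\le\frac32$ and $\frac1{p'}=\frac12+\frac b3$. Hölder's inequality and (9) give
$$|\mathcal N(r)|_{p'}\lesssim|r|_2^b\,|r|_6^{3-b}\lesssim\alpha M\langle t\rangle^{-(3-b)(1/2+\beta)}.$$
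For this $p$, the decay exponent in (8) is $b$. Since $2N\beta\ge5/7$, we have
$$1+2\beta>\mu,\qquad(3-\mu)(\tfrac12+\beta)>1.$$
Take $b=1$ for the first two terms below. In the integral, take $b=\mu$ for $s<t/2$ and $b=1$ for $s>t/2$. This gives
$$\|\mathcal N(r)\|_{H^k}+|\mathcal N(r)|_{6/5}+\int_0^t\|e^{i(t-s)\Delta}\mathcal N(r(s))\|_-\,ds\lesssim\alpha M\langle t\rangle^{-\mu}. \tag{16}$$

### Step 4. The bound $M\lesssim\delta$

We check the hypotheses of Lemma 3 for (10), with $A\lesssim\delta+\alpha M$.

For a scalar function $u$, the real vector $uv+\bar u\bar v$ represents the complex function $2u$. Hence, up to localized terms, $\mathcal R+\mathcal MU$ represents a finite combination of functions $\mathsf R_E^jg$. The localized terms and the coefficients have size $O(|z|^{2N+2}+\mathfrak m)$. Lemma 1 splits this source into a $\flat$ part and a $\sharp$ part. By (12), these satisfy the required bounds, because $\int_0^t\langle t-s\rangle^{-2}\langle s\rangle^{-\mu}ds\lesssim\langle t\rangle^{-\mu}$.

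Split $w(0)=r(0)-B(0)$ in the same way, putting $r(0)$ in $w^\flat$.

Put $-JQ$ and $-J(\mathcal N'(\Phi)-\mathcal N'(\phi^{\lambda_0}))w$ in $g^\flat$. The first is bounded by (11), and the second is $O(\alpha\|w\|_-)$ in the norm $\|\cdot\|_+$. Put $-J\mathcal N(r)$ in $g^\flat$ if $d=1$ and in $g^\sharp$ if $d\ge3$, using (15) or (16). Lemma 3 gives
$$\|w(t)\|_-\lesssim(\delta+\alpha M)\langle t\rangle^{-\mu}.$$

The $H^k$ energy identity for (13), together with (14)–(16), gives
$$\frac d{dt}\|r\|_{H^k}^2\lesssim\rho^{2N+2}+\|w\|_-^2+\alpha M^2\langle t\rangle^{-\mu}.$$
Since $\int_0^\infty\rho^{2N+2}=N\delta^2$, we obtain $M^2\lesssim\delta^2+\alpha M^2$. Thus $M\lesssim\delta$.

### Step 5. Closing the bootstrap

*The norm $\|r\|_\circ$.* Fix $\beta'\in(\beta,\frac1{2N})$ and put $c=1-2N\beta'>0$. Measure the source in (13) in $L^1$ if $d=1$, and in $|\cdot|_{6/5}$ if $d\ge3$. By (14)–(16) its norm is
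$$\lesssim\rho^{N+1}+\delta\langle t\rangle^{-\mu}\lesssim\rho\,\langle t\rangle^{-1/2}\le\delta^c\langle t\rangle^{-1/2-\beta'}.$$
The free group maps this norm to $\|\cdot\|_\circ$ with bound $O(t^{-1/2})$ if $d=1$, and $O(\langle t\rangle^{-1})$ if $d\ge3$. Duhamel's formula gives
$$\|r(t)\|_\circ\lesssim\delta\langle t\rangle^{-1/2-\varkappa}+\delta^c\langle t\rangle^{-\varkappa-\beta'}\log(2+t)\lesssim\delta^c\langle t\rangle^{-\varkappa-\beta}.$$

*The frequency.* By (5) and Step 4, $\mathfrak m\lesssim\rho\,(\rho^{2N+1}+\delta\langle t\rangle^{-\mu})$. Hence $\int_0^{t_1}\mathfrak m/\rho\lesssim\delta$, and in particular $|\lambda-\lambda_0|\lesssim\delta$. So the second inequality in (9) is strict for small $\delta$.

*The amplitude.* Put $y=|z|/\rho$. We have $\operatorname{Re}(\bar zZ)=\operatorname{Re}Z_N\,|z|^{2N+2}$ and $\dot\rho=-\rho^{2N+1}/(2N)$. Therefore, almost everywhere,
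$$\dot y\le y\rho^{2N}\Big(\frac1{2N}-c_0y^{2N}\Big)+\frac{\mathfrak m}\rho .$$
The first term is nonpositive when $y\ge K-1$, and $y(0)\le K-1$. Thus $y\le K-1+O(\delta)<K$.

By continuity, the solution is global and (9) holds for all $t\ge0$. Together with $M\lesssim\delta$, this proves (4). Finally, (4) and (5) give $|\dot\lambda|\lesssim\langle t\rangle^{-1-1/N}$, so $\lambda(t)$ converges at the stated rate. $\square$
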